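\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\tW}{\widetilde W}
\newcommand{\tS}{\widetilde{\mathbb S}}
\newcommand{\FF}{\mathbb F}
\newcommand{\JJ}{\mathbb J}
\newcommand{\ba}{\mathbf a}
\newcommand{\tsupp}{\widetilde{\operatorname{supp}}_\sigma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inv}{inv}

\title[Affine Deligne--Lusztig varieties over finite fields]{Nonemptiness of single affine Deligne--Lusztig varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lim proposed an explicit test for the nonemptiness of a basic affine Deligne--Lusztig variety at Iwahori level and proved it up to finitely many exceptions, which Schremmer removed. These results produce points over $\overline{\FF}_q$. We ask for points over a prescribed field $\FF_{q^s}$, for an arbitrary basic element $b$ defined over the unramified extension of degree $s$. When $s$ is at least the Coxeter number, we determine exactly those $b$ for which Lim's test decides the existence of a rational point. They include all decent elements and all basic elements of $\mathrm{PGL}_n$. There is no restriction on $q$, the test extends to every parahoric level, and the bound on $s$ is optimal.
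\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Affine Deligne--Lusztig varieties describe the isogeny classes in special fibers of Shimura varieties \cite{Ra}. Their geometric points correspond to isogeny classes over $\overline{\FF}_q$. Point counting needs the finer isogeny classes over $\FF_{q^s}$. These lead to rational points, or equivalently to the support of twisted orbital integrals. This paper gives a nonemptiness criterion for the set of rational points.

Let $F$ be a nonarchimedean local field with residue field $\FF_q$. Let $F_s$ be its unramified extension of degree $s$, let $\breve F$ be the completed maximal unramified extension, and let $\sigma$ be the Frobenius. As in \cite{Lim}, $G$ is a simple, quasi-split, adjoint group over $F$. Put $\breve G=G(\breve F)$ and fix a $\sigma$-stable Iwahori subgroup $I$. For $b\in\breve G$ and $x$ in the Iwahori--Weyl group $\tW$, set
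\[
X_x(b)=\{gI\in\breve G/I: g^{-1}b\sigma(g)\in I\dot xI\}.
\]
Replacing $I$ by a $\sigma$-stable standard parahoric subgroup $P_K$ defines $X_{K,x}(b)$. Throughout, $b$ is basic. Other notation is recalled in \S2.

\subsection{The criterion for geometric points}
G\"ortz, He and Nie \cite{GHN} characterized the nonemptiness of $X_x(b)$ by obstructions coming from Levi subgroups. Lim turned this into the following explicit condition on $x$:
\begin{equation}\tag{L}
\supp_\sigma\bigl(\sigma^{-1}(w)\,\eta_\sigma(x)\,w^{-1}\bigr)=\mathbb S\quad\text{for all }w\in W_x.
\end{equation}
We say that $x$ has \emph{full support} if $\tsupp(x)=\tS$. This excludes finitely many $x$.

\begin{thm}[Lim, Schremmer]\label{LS}
Let $x$ have full support and $\kappa(x)=\kappa(b)$. Then $X_x(b)\ne\emptyset$ if and only if \textup{(L)} holds.
\end{thm}

Lim proved this for all but finitely many $x$ \cite[Theorem 1.3]{Lim} and conjectured it in general. The conjecture follows from \cite[Proposition 5]{Sch}.

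\subsection{Main theorems}
Fix $s\ge1$ such that $\sigma^s$ acts trivially on $\tW$. This is no condition if $G$ is split. Let $b\in G(F_s)$ be basic. Then every $X_x(b)$ is defined over $\FF_{q^s}$. It has a rational point exactly when $I\dot xI$ meets the $\sigma$-conjugacy class of $b$ under $G(F_s)$. This depends on more than the class of $b$ in $B(G)$. The additional datum is the norm
\[
\gamma=b\,\sigma(b)\cdots\sigma^{s-1}(b),
\]
which lies in the $\sigma$-centralizer $\JJ_b(F)$. The element $b$ is \emph{decent} for $s$ if $\gamma=1$. Let $h$ be the twisted Coxeter number of $(W_0,\sigma)$; for split $G$ it is the usual Coxeter number.

\begin{thm}\label{main}
Suppose that $s\ge h$. The following are equivalent.
\begin{enumerate}
\item For every $x$ of full support with $\kappa(x)=\kappa(b)$,
\[
X_x(b)(\FF_{q^s})\neq\emptyset\quad\text{if and only if \textup{(L)} holds.}
\]
\item In the Bruhat--Tits building of $\JJ_b$ over $F$, the element $\gamma$ fixes a vertex in every $\JJ_b(F)$-orbit of vertices.
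\end{enumerate}
When they hold, \textup{(1)} is also true for $X_{K,x}(b)$ at every parahoric level, provided $x$ is taken to be the longest element of $W_KxW_K$.
\end{thm}

\begin{cor}\label{cor}
Lim's test decides the existence of an $\FF_{q^s}$-point, in the sense of Theorem \ref{main}, in the following cases:
\begin{enumerate}
\item $G$ is arbitrary, $s\geq h$, and $\gamma$ fixes an alcove pointwise, for instance $\gamma=1$;
\item $G=\mathrm{PGL}_n$, $s\ge n$, and $b\in G(F_s)$ is any basic element.
\end{enumerate}
\end{cor}

Every basic class has a representative that is decent for some $s\ge h$. So Corollary \ref{cor} strengthens Theorem \ref{LS}, which we use in the proof. Condition (2) of Theorem \ref{main} can fail (Remark \ref{G2}). The next theorem covers every $b$ and every $x$. The leaves in it are computed from $x$ inside $\tW$ (\S\ref{reduction}).

\begin{thm}\label{general}
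Suppose that $s\ge h$. Let $x\in W_a\tau$ with $\tau\in\Omega$. Then $X_x(b)(\FF_{q^s})\ne\emptyset$ if and only if $x$ has a leaf $z$ such that $J=\tsupp(z)\neq\tS$ and $b$ is $\sigma$-conjugate under $G(F_s)$ to an element of $P_J\dot\tau$.
\end{thm}

The bound $h$ cannot be lowered, even after discarding finitely many $x$.

\begin{thm}\label{sharp}
Suppose that $s<h$ and $\gamma=1$. There are infinitely many $x$ of full support with $\kappa(x)=\kappa(b)$ that satisfy \textup{(L)} and have $X_x(b)(\FF_{q^s})=\emptyset$.
\end{thm}

\subsection{New ideas and sketch of proof}
The reduction method of \cite{DL,GH,He14} respects rational points. By adapting an argument from \cite[\S4.4]{GHN}, we show that under (L) some branch of the reduction ends at a vertex of the building of $\JJ_b$. There we meet a classical Deligne--Lusztig variety with a nonstandard rational structure. Most of the work goes into the following theorem.

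\begin{thm}\label{finite}
Let $H$ be a connected reductive group over $\overline{\FF}_q$ with Weyl group $W$. Let $\phi$ and $\psi$ be commuting Frobenius maps of $H$, for structures over $\FF_q$ and $\FF_Q$. Suppose that $\phi$ acts on $W$ by $\delta$, that $\psi$ acts trivially on $W$, and that $Q\ge q^{h(W,\delta)}$. If $w\delta$ is elliptic, then $\psi$ has a fixed point on
\[
Y_w=\{B\subset H\text{ Borel}:\inv(B,\phi B)=w\}.
\]
\end{thm}

The closest earlier result known to us is Lusztig's count of the fixed points of powers of $\phi$ on a Coxeter variety \cite{Lu76}. Here $w$ is any elliptic element, and $\psi$ may differ from a power of $\phi$ by an inner or outer automorphism.

We fiber $Y_w$ over a parabolic Deligne--Lusztig variety attached to the smallest rotation angle of $w\delta$. This uses ideas of Brou\'e--Michel \cite{BM}, He--Nie \cite{HN12} and Digne--Michel \cite{DM14}. The points of the base are counted by Shintani descent. The main estimate, Proposition \ref{trace}, bounds the error terms with a constant independent of the rank. It suffices even for $q=2$, unless $w$ is a Coxeter element. In that case we use Lusztig's list of Frobenius eigenvalues.

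\subsection{Remaining questions}
We give no criterion for $s<h$. When condition (2) of Theorem \ref{main} fails, our criterion is recursive, and we have no closed test like (L).

\subsection{Organization}
Section 2 contains preliminaries. Section 3 deduces the main theorems from Theorem \ref{finite}. Section 4 reduces that theorem to two computations, which are carried out in Section 5.

\section{Basics on single affine Deligne--Lusztig varieties}

\subsection{Weyl groups}\label{weyl}
Let $V$ be the standard apartment over $\breve F$, with an invariant inner product. Its origin is a $\sigma$-fixed special vertex of the base alcove $\ba$, and $\ba$ lies in the dominant chamber. Write $\varepsilon^\mu$ for translation by $\mu$, and use a bar for the linear part of an affine map. We have $\tW=W_a\rtimes\Omega$, where $\Omega$ stabilizes $\ba$. The simple reflections of $W_a$ and of the finite Weyl group $W_0$ form the sets $\tS$ and $\mathbb S$. The Kottwitz map is $\kappa$.

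For $x\in W_a\tau$ with $\tau\in\Omega$, let $\tsupp(x)$ be the smallest $\tau\sigma$-stable subset of $\tS$ containing the letters of a reduced word for $x\tau^{-1}$. The function $\supp_\sigma$ on $W_0$ is defined likewise. Since $G$ is simple, a proper $\tau\sigma$-stable subset $J\subset\tS$ generates a finite group $W_J$. It defines a facet $\mathbf f_J$ of $\ba$ and a parahoric subgroup $P_J\subset\breve G$. We call $J$ \emph{maximal} if $\tS\setminus J$ is a single $\tau\sigma$-orbit.

Let $W$ be a finite Weyl group with reflection representation $E$, and let $\delta$ be an automorphism of its Dynkin diagram. An element of $W\delta$ is \emph{elliptic} if it fixes no nonzero vector of $E$. Let $h(W,\delta)$ be the largest order of an eigenvalue of an element of $W\delta$, and put $h=h(W_0,\sigma)$. If $\delta$ permutes $m$ factors cyclically, then $h(W,\delta)=m\,h(W_1,\delta^m)$, where $W_1$ is one factor. For irreducible $W$, it is the Coxeter number if $\delta=1$, and otherwise it is
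\[
4n+2\ ({}^2A_{2n},\,{}^2A_{2n+1}),\qquad 2n\ ({}^2D_n),\qquad 12\ ({}^3D_4),\qquad 18\ ({}^2E_6).
\]
A \emph{twisted Coxeter element} $c$ is a product of simple reflections, one from each $\delta$-orbit. If $\delta$ is transitive on the factors, then $c\delta$ is elliptic and has an eigenvalue of order $h(W,\delta)$. For irreducible $W$, every element with such an eigenvalue is conjugate to $c\delta$. See \cite[\S\S3, 6, 7]{Spr}.

\subsection{Lim's test}
Write $x=v_x\varepsilon^\mu w_x$ with $v_x,w_x\in W_0$ and $\varepsilon^\mu w_x\ba$ in the dominant chamber. Then $\eta_\sigma(x)=\sigma^{-1}(w_x)v_x$. Let $\Phi_x$ be the set of positive roots $\alpha$ such that no wall parallel to $\ker(v_x\alpha)$ separates $\ba$ from $x\ba$. The set in (L) is
\[
W_x=\{w\in W_0:w(\Phi^+\setminus\Phi_x)\subset\Phi^+\}.
\]
We use the following form of the $(J,w)_\sigma$-alcoves of \cite{GHN}.

\begin{defn}
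A vector $v\in V$ is a \emph{direction} of $x$ if $\overline{x\sigma}\,v=v$, and every wall separating $\ba$ from $x\ba$ either is parallel to $v$ or has $x\ba$ on the side to which $v$ points.
\end{defn}

For $r\in\tS$, let $\alpha_r$ be the linear part of the corresponding affine root that is positive on $\ba$. Let $x=r_1\cdots r_l\tau$ be reduced, and put $v_0=v$ and $v_i=\bar r_iv_{i-1}$. Then $v$ is a direction of $x$ exactly when
\begin{equation}\label{word}
\alpha_{r_i}(v_{i-1})\le0\quad(1\le i\le l),\qquad v_l=\overline{\tau\sigma}\,v_0.
\end{equation}

\begin{lem}\label{test}
Condition \textup{(L)} holds if and only if $x$ has no nonzero direction.
\end{lem}

\begin{proof}
Write $v=w\lambda$ with $w\in W_0$ and $\lambda$ dominant. If $\overline{x\sigma}$ fixes $v$, then $\sigma\lambda$ is dominant and conjugate to $\lambda$, so $\sigma\lambda=\lambda$. For a $\sigma$-fixed dominant $\lambda$ with stabilizer $W_J$, the two conditions for $w\lambda$ to be a direction are the two conditions for $x$ to be a $(J,w)_\sigma$-alcove. Moreover $\lambda\ne0$ if and only if $J\ne\mathbb S$. By \cite[Lemmas 3.9 and 3.11]{Lim}, (L) fails exactly when $x$ is a $(J,w)_\sigma$-alcove for some $J\neq\mathbb S$ and some $w$.
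\end{proof}

\subsection{Reduction on rational points}\label{reduction}
Put $\theta=b\sigma$ and $\psi=\sigma^s$. These are commuting bijections of $\breve G/I$, and $\psi$ preserves relative positions. We abbreviate $X_x(b)=\{C:\inv(C,\theta C)=x\}$ to $X_x$. Its set of rational points is $X_x^\psi$.

\begin{lem}\label{red}
Let $r\in\tS$ and $x'=rx\sigma(r)$.
\begin{enumerate}
\item If $\ell(x')=\ell(x)$, then $X_x^\psi\neq\emptyset$ if and only if $X_{x'}^\psi\ne\emptyset$.
\item If $\ell(x')=\ell(x)-2$, then $X_x^\psi\ne\emptyset$ if and only if $X_{x'}^\psi\cup X_{rx}^\psi\ne\emptyset$.
\end{enumerate}
The same holds without the superscript $\psi$, and for the sets $Y_w^\psi$ of Theorem \ref{finite}.
\end{lem}

\begin{proof}
We follow \cite[Theorem 1.6]{DL} and \cite{GH}. In (1) we may assume $x\ne x'$ and, after exchanging the two, $rx<x$. In both cases a point $C\in X_x^\psi$ determines a unique $C_1$ with $\inv(C,C_1)=r$ and $\inv(C_1,\theta C)=rx$. By uniqueness $C_1$ is $\psi$-fixed. It lies in $X_{x'}$ in case (1), and in $X_{x'}\cup X_{rx}$ in case (2).

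Conversely, let $C_1$ be such a $\psi$-fixed point. In case (1), let $D$ be determined by $\inv(C_1,D)=rx$ and $\inv(D,\theta C_1)=\sigma(r)$, and take $C=\theta^{-1}D$. In case (2), there are $q^s\geq2$ points $C$ fixed by $\psi$ with $\inv(C,C_1)=r$. If $C_1\in X_{x'}$, all of them lie in $X_x$. If $C_1\in X_{rx}$, all do except the one with $\inv(C_1,\theta C)=x'$. The other assertions have the same proof.
\end{proof}

The move in (1) is a \emph{cyclic shift}. It preserves $\tsupp$. By \cite{HN14}, an element that is not of minimal length in its $\sigma$-conjugacy class can be brought by cyclic shifts to one to which (2) applies. Replace it by the two shorter elements in (2) and repeat. The minimal length elements at which this process ends are the \emph{leaves} of $x$, for any fixed set of choices.

We use two further facts \cite[Theorems 2.3 and 3.5]{He14}; see \cite[\S3]{He21} for the second one over arbitrary $F$.
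\begin{itemize}
\item After cyclic shifts, a minimal length element has the form $uy$. Here $u$ lies in a finite $W_J$, the element $y\sigma$ normalizes $J$, and $y$ is straight: $\ell((y\sigma)^n)=n\ell(y)$ for all $n\geq1$.
\item For such an element, $X_{uy}(b)\ne\emptyset$ if and only if $[\dot y]=[b]$.
\end{itemize}
A straight element is basic only if it has length zero. Hence
\begin{equation}\label{fullleaf}
X_z(b)=\emptyset\quad\text{if $z$ has minimal length and full support.}
\end{equation}

\subsection{Vertices}
Let $\tau\in\Omega$ satisfy $\kappa(\tau)=\kappa(b)$, and let $J\subsetneq\tS$ be $\tau\sigma$-stable. We say that $b$ \emph{reduces to} $(J,\tau)$ if $g^{-1}b\sigma(g)\in P_J\dot\tau$ for some $g\in G(F_s)$. Let $\mathcal B$ be the building of $\breve G$. The building of $\JJ_b$ over $F$ is $\mathcal B^\theta$. Since $\theta^s=\gamma\psi$, the map $\psi$ acts on $\mathcal B^\theta$ as $\gamma^{-1}$.

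\begin{lem}\label{vertices}
Condition \textup{(2)} of Theorem \ref{main} holds if and only if $b$ reduces to every such $(J,\tau)$ with $J$ maximal. In any case $\gamma$ fixes at least one vertex of $\mathcal B^\theta$.
\end{lem}

\begin{proof}
Let $Z=\{gP_J:g\in\breve G,\ g^{-1}b\sigma(g)\in P_J\dot\tau\}$. It is nonempty because $[\dot\tau]=[b]$. By Lang's theorem for $P_J$, it is a single $\JJ_b(F)$-orbit, and $b$ reduces to $(J,\tau)$ exactly when $Z^\psi\ne\emptyset$.

For maximal $J$, send $gP_J$ to the unique $\theta$-fixed point of $g\mathbf f_J$. This maps $Z$ onto an orbit of vertices of $\mathcal B^\theta$, and every orbit arises in this way. The element $g^{-1}\psi(g)$ has trivial image in $\Omega$, so it stabilizes $\mathbf f_J$ if and only if it lies in $P_J$. Thus $\psi$ fixes $gP_J$ if and only if it fixes the corresponding vertex.

Finally, $\psi$ has finite orbits on $\mathcal B^\theta$, so it fixes a point. It preserves types in $\mathcal B$, so it fixes the closure of the facet of that point pointwise. This closure contains a vertex of $\mathcal B^\theta$.
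\end{proof}

\section{Proof of main theorems}
In this section we assume Theorem \ref{finite}.

\subsection{Leaves}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{red} and \eqref{fullleaf}, it suffices to treat a minimal length element $z=u\tau$ with $J=\tsupp(z)\ne\tS$. A rational point of $X_z(b)$ has a representative $g\in G(F_s)$, and then $g^{-1}b\sigma(g)\in P_J\dot\tau$.

For the converse we may assume $b\in G(F_s)\cap P_J\dot\tau$. Let $H$ be the reductive quotient of $P_J$. The maps $\mathrm{Ad}(b)\circ\sigma$ and $\sigma^s$ induce commuting Frobenius maps $\phi,\psi$ of $H$. They act on $W_J$ by $\delta=\tau\sigma$ and trivially. The set $X_z(b)\cap P_J/I$ is identified with $Y_u$, compatibly with $\psi$. The eigenvalues of elements of $W_J\delta$ are among those of their linear parts in $W_0\sigma$, so $h(W_J,\delta)\le h\le s$.

It remains to see that $u\delta$ is elliptic. Otherwise, by \cite[Proposition 1.2]{HN12} and minimality, cyclic shifts in $W_J$ carry it to an element $u'\delta$ fixing a nonzero dominant vector. That vector is then fixed by $\delta$ and by $u'$. So the $\delta$-support of $u'$ is smaller than $J$, a contradiction. Theorem \ref{finite} now gives a rational point.
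\end{proof}

\begin{prop}\label{maxleaf}
If $x\in W_a\tau$ satisfies \textup{(L)}, then $x$ has a leaf whose support is a maximal proper $\tau\sigma$-stable subset of $\tS$.
\end{prop}

\begin{proof}
We first find a leaf without nonzero directions. By \eqref{word}, a cyclic shift by $r_1$ replaces the directions $v$ by the $\bar r_1v$. Now suppose that $x'=rx\sigma(r)$ has length $\ell(x)-2$. Suppose also that $x'$ and $rx=x'\sigma(r)$ have nonzero directions $v'$ and $v''$. With $A=\overline{x'\sigma}$ we have $Av'=v'$ and $A\bar rv''=v''$. Therefore
\[
(v',v'')=(Av',A\bar rv'')=(v',\bar rv''),
\]
which gives $\alpha_r(v')\alpha_r(v'')=0$. Choose $v\in\{v',v''\}$ with $\alpha_r(v)=0$. It is fixed by $\bar r$ and $A$. It is a direction of $x'$, because the walls separating $\ba$ from $x'\ba$ also separate $\ba$ from $x'\sigma(r)\ba$. By \eqref{word} it is a direction of $x$. So if $x$ has no nonzero direction, the same is true of $x'$ or of $rx$.

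By Lemma \ref{test} we obtain a leaf $z=uy$, in the form of \S\ref{reduction}, without nonzero directions. Some power of $y\sigma$ is a translation $\varepsilon^\nu$. It permutes the walls of $W_J$, so these are parallel to $\nu$. By straightness, each wall separating $\ba$ from $y\ba$ separates $\ba$ from $\ba+\nu$. Hence $\nu$ is a direction of $z$. Thus $\nu=0$ and $y=\tau$, and we may take $J=\tsupp(z)\ne\tS$. If $J$ were not maximal, $\mathbf f_J$ would contain two $\tau\sigma$-fixed points. Their difference would be a nonzero direction of $z$.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (2). If (L) fails, then $X_x(b)=\emptyset$ by Theorem \ref{LS}. If (L) holds, there is a rational point by Proposition \ref{maxleaf}, Lemma \ref{vertices} and Theorem \ref{general}.

Assume (1), and let $(J,\tau)$ be as in Lemma \ref{vertices}. Let $c$ be a twisted Coxeter element of $(W_J,\tau\sigma)$. Choose $r\in\tS\setminus J$, let $r'$ be its image under $\tau\sigma$, and put $x=rcr'\tau$. This word is reduced. That is clear if $r'\ne r$. If $r'=r$, then $c$ contains a neighbor of $r$ in the Dynkin diagram, so $c$ does not commute with $r$. Thus $x$ has full support, and Lemma \ref{red}(2) replaces it by $c\tau$ and $cr'\tau$.

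The word $cr'$ has one letter from each $\tau\sigma$-orbit, as do its cyclic shifts. A reduction in length would need two letters from one orbit. So $cr'\tau$ has minimal length, and $X_{cr'\tau}(b)=\emptyset$ by \eqref{fullleaf}. On the other hand $X_{c\tau}(b)\ne\emptyset$, so $X_x(b)\ne\emptyset$ and (L) holds. By (1) and Lemma \ref{red}, $X_{c\tau}(b)$ has a rational point. Hence $b$ reduces to $(J,\tau)$, which proves (2).

Finally let $x$ be longest in $W_KxW_K$ and of full support. Rational points of $X_x(b)$ map to rational points of $X_{K,x}(b)$. So it suffices to show that $X_{K,x}(b)=\emptyset$ when $x$ has a direction $v\ne0$.

For $r\in K$ we have $rx<x$ and $x\sigma(r)<x$. By \eqref{word}, these give $\alpha_r(v)\le0$ and $\alpha_r(v)\ge0$ respectively. So all walls of $W_K$ are parallel to $v$. It follows that $v$ is a direction of every $x'\in W_KxW_K$. Moreover the number $m$ of walls that separate $\ba$ from $x'\ba$ and are not parallel to $v$ is independent of $x'$.

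If $X_{K,x}(b)\neq\emptyset$, then $X_{x'}(b)\ne\emptyset$ for some such $x'$. By Theorem \ref{LS}, $x'$ does not have full support, so $x'\sigma$ has finite order on $V$. The signed number of walls not parallel to $v$ between $\ba$ and $(x'\sigma)^n\ba$ is $nm$. Hence $m=0$. In \eqref{word} for $x$, we then have $v_i=v$ and $\alpha_{r_i}(v)=0$ for all $i$. So $\{r\in\tS:\alpha_r(v)=0\}$ is a proper $\tau\sigma$-stable set containing $\tsupp(x)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The vertices of an alcove meet every orbit, which gives (1). In (2), $\JJ_b(F)=\mathrm{PGL}_k(D)$ for a division algebra $D$. This group is transitive on vertices, and $\gamma$ fixes one by Lemma \ref{vertices}.
\end{proof}

\begin{rem}\label{G2}
Let $G$ be split of type $G_2$, and let $P_J$ have reductive quotient $\mathrm{SL}_3$. Let $b\in P_J\cap G(F)$ lift an element $\bar b$ of order $q^2+q+1$ acting irreducibly on $\FF_q^3$. Take $s$ prime to this order. A parabolic subgroup of $\mathrm{SL}_3$ stable under $\theta$ and $\psi$ is stable under $\bar b^s$, hence under $\bar b$ and $\sigma$. It is therefore the whole group. By convexity, $\gamma$ fixes only one point of $\mathcal B^\theta$. There are three orbits of vertices, so condition (2) fails.
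\end{rem}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{sharp}]
By \S\ref{weyl}, there is an elliptic $w\sigma\in W_0\sigma$ that moves some nonzero dominant vector through the angle $2\pi/h$. So there are infinitely many dominant $\mu\ne0$ with
\[
\vartheta:=\angle(\mu,w\sigma\mu)<2\pi/s,\qquad\kappa(\varepsilon^\mu)=\kappa(b).
\]
Put $x=\varepsilon^\mu w$. It satisfies (L) by Lemma \ref{test}, and almost all of these $x$ have full support.

Suppose that $gI\in X_x^\psi$. We may choose $g\in\breve G$ so that $g^{-1}\theta g=i\dot x\sigma$ with $i\in I$. Consider the points $p_j=\theta^jg(0)$ of $\mathcal B$. Since $\theta^s=\psi$, we have $p_s=p_0$. Also $g^{-1}p_1=i\mu$ and $g^{-1}p_{-1}=-(w\sigma)^{-1}\mu$. The initial part of the segment $[0,\mu]$ lies in the closure of $\ba$, so $i$ fixes it. Hence the polygon $(p_j)$ has angle $\pi-\vartheta$ at $p_0$, and so at every vertex.

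Let $k$ be its period, so that $2\le k\le s$. The angles of a geodesic $k$-gon in a CAT(0) space sum to at most $(k-2)\pi$, as one sees by triangulating from a vertex. Thus $k\vartheta\ge2\pi$, a contradiction.
\end{proof}

\section{Two Frobenius maps}
In the rest of the paper we use the notation of Theorem \ref{finite}. We write $h=h(W,\delta)$, $t=1/q$, and $e$ for the order of $\delta$. The proof is by induction on the rank of $W$, the case of rank zero being trivial.

\subsection{First reductions}
Every element can be brought to minimal length by conjugations by simple reflections that do not increase the length. The minimal length elements of an elliptic class are related by cyclic shifts \cite[Theorem 3.2 and Corollary 4.3]{HN12}. By Lemma \ref{red}, it is therefore enough to treat one minimal length element in each elliptic class.

We may assume that $H$ is adjoint and that $\phi$ permutes its simple factors $H_1,\dots,H_m$ cyclically. Each factor is $\psi$-stable. Every class has a minimal length element $w$ in the Weyl group of $H_1$. Projection then gives a $\psi$-equivariant bijection from $Y_w$ to the variety for $(H_1,\phi^m)$, and the hypothesis on $Q$ is unchanged. So we assume that $W$ is irreducible. Let $N$ be its number of reflections and $h_0$ its untwisted Coxeter number.

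\subsection{A bound for traces}
Let $\mathcal H$ be the Hecke algebra of $W$ over $\mathbb C(\mathbf q^{1/2})$, with relations $(T_r-\mathbf q)(T_r+1)=0$. For each $\delta$-stable irreducible character $\chi$ of $W$, fix an extension $\tilde\chi$ to $W\rtimes\langle\delta\rangle$, trivial for $\chi=1$. Write $\tilde\chi_{\mathbf q}$ for the corresponding character of $\mathcal H\rtimes\langle\delta\rangle$, and $\tilde\chi_Q$ for its specialization at $Q$. For any irreducible $\chi$ put
\[
f_\chi=N-\sum_{r\text{ a reflection}}\chi(r)/\chi(1).
\]
This is $a_\chi+A_\chi$ in Lusztig's notation. We use the following known facts.
\begin{itemize}
\item[(F1)] $T_{w_0}^2$ acts in $\chi$ by $\mathbf q^{2N-f_\chi}$ \cite[4.21]{BM}.
\item[(F2)] The function $f_\chi$ is constant on families and monotone for the order on two-sided cells \cite[Chapter 5]{Lu84}. Hence the sum $\mathcal H_{\le f}$ of the simple components with $f_\chi\le f$ is spanned by some of the Kazhdan--Lusztig elements $C'_y=\sum_{x\le y}P_{x,y}(\mathbf q)T_x$. Also, among $\chi\ne1$, the value $f_\chi$ is smallest for the reflection character, where it equals $h_0$.
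\item[(F3)] As a representation of $H^\phi$, each $IH^i(\overline{Y_y})$ is a combination of the almost characters $R_{\tilde\chi}$ with $\tilde\chi_{\mathbf q}(C'_y\delta)\ne0$ \cite[Theorem 3.8]{Lu84}.
\item[(F4)] If a unipotent character $\rho$ occurs in $R_{\tilde\chi}$, then $\rho(1)=q^{f_\chi-N}\rho^*(1)$. Here $\rho\mapsto\rho^*$ is the Alvis--Curtis involution on unipotent characters. See \cite[4.23, 4.26]{Lu84} and \cite[\S3.4]{GM}.
\end{itemize}

\begin{lem}\label{twenty}
The unipotent characters of $H^\phi$ satisfy $\sum_\rho\rho(1)^2<20\,q^{2N}$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the coinvariant algebra of $W$. By \cite[7.1, 7.5]{DL}, the sum equals $|W|^{-1}\sum_wR_w(1)^2$, where $R_w$ is the Deligne--Lusztig character, and $q^{-N}|R_w(1)|$ is the graded trace of $w\delta$ on $\mathcal C$ at $t$. So $q^{-2N}\sum\rho(1)^2$ is the graded trace of $\delta$ on $(\mathcal C\otimes\mathcal C)^W$. It is at most the Hilbert series of this space at $1/2$.

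That value is $\prod_i(1-2^{-d_i})^2\le9/16$ times the Hilbert series of $\mathbb C[E\oplus E]^W$ at $1/2$, where the $d_i$ are the degrees of $W$. If $l=\dim E$, then $W$ contains a reflection subgroup of type $A_{l-1}$, for which $E$ is the permutation representation of $S_l$. Its invariants in $\mathbb C[E\oplus E]$ have a basis indexed by multisets of $l$ monomials in two variables. We get the upper bound
\[
\frac9{16}\prod_{k\ge1}(1-2^{-k})^{-(k+1)}<\frac9{16}\cdot35<20.\qedhere
\]
\end{proof}

\begin{prop}\label{trace}
There are numbers $c_\chi$, indexed by the $\delta$-stable $\chi$, with $c_1=1$ and
\[
|Y_w^\psi|=\sum_\chi\tilde\chi_Q(T_w\delta)\,c_\chi\qquad(w\in W).
\]
For every $f$ and all complex numbers $\xi_\chi$,
\[
\Bigl|\sum_{f_\chi=f}\xi_\chi c_\chi\Bigr|\le\sqrt{20}\;q^f\Bigl(\sum_{f_\chi=f}|\xi_\chi|^2\Bigr)^{1/2}.
\]
\end{prop}

\begin{proof}
We use Shintani descent, as in \cite{DM85}. For $a\in H^\phi$ write $a=g^{-1}\psi(g)$, and put $a'=g\phi(g)^{-1}\in H^\psi$. This is a bijection from $\psi$-classes of $H^\phi$ to $\phi$-classes of $H^\psi$. It preserves the orders of twisted centralizers, so it is an isometry on class functions.

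Translation by $g$ shows that $|Y_w^{a\psi}|$ is the trace of $T_w\circ a'\phi$ on the functions on the set of $\psi$-stable Borel subgroups. Decompose this space under the Hecke algebra at $\mathbf q=Q$. We obtain
\[
|Y_w^{a\psi}|=\sum_\chi\tilde\chi_Q(T_w\delta)\,c_\chi(a),
\]
where $c_\chi(a)$ is the trace of $a'\phi$ on the multiplicity space of $\chi$. The multiplicity spaces are distinct irreducible representations of $H^\psi$, and $\phi$ acts on them with finite order. Hence the functions $c_\chi(\cdot)$ on $H^\phi$ are orthonormal. Put $c_\chi=c_\chi(1)$.

The graph of $\phi$ is transversal to the $H$-orbits on pairs of Borel subgroups. So the intersection complex of $\overline{Y_y}$ is the restriction of that of an orbit closure, compatibly with $a\psi$. The trace formula gives
\[
\sum_i(-1)^i\operatorname{tr}\bigl(a\psi,IH^i(\overline{Y_y})\bigr)=\sum_{x\le y}P_{x,y}(Q)|Y_x^{a\psi}|=\sum_\chi\tilde\chi_Q(C'_y\delta)\,c_\chi(a).
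\]
Let $\mathcal R$ be the set of constituents of the $R_{\tilde\chi}$ with $f_\chi\le f$. Let $\mathcal M$ be the space of functions on $H^\phi$ spanned by their matrix coefficients. If $C'_y\in\mathcal H_{\le f}$, the left side lies in $\mathcal M$ by (F3). By (F2) and a dimension count, these $C'_y$ still span the components with $f_\chi\le f$ at $\mathbf q=Q$. Taking linear combinations, we find $c_\chi(\cdot)\in\mathcal M$ whenever $f_\chi\le f$.

By Schur orthogonality, each $u\in\mathcal M$ satisfies $|u(1)|^2\le\|u\|^2\sum_{\rho\in\mathcal R}\rho(1)^2$. The last sum is at most $20q^{2f}$ by (F4) and Lemma \ref{twenty}. Apply this to $u=\sum_{f_\chi=f}\xi_\chi c_\chi(\cdot)$.
\end{proof}

\subsection{Passing to a parabolic subgroup}
Let $\tilde w=w\delta$ be elliptic, and let $d\geq2$ be the largest order of its eigenvalues. Its characteristic polynomial is rational, so its smallest rotation angle is $2\pi/d$. Let $E_d\subset E$ be the real subspace belonging to the eigenvalues $\exp(\pm2\pi i/d)$. Choose a nonzero $\tilde w$-stable subspace $U\subset E_d$. A point of a subspace is \emph{regular} in it if every root hyperplane through the point contains the subspace.

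By \cite[\S2.2]{HN12}, each regular point of $E_d$ lies in the closure of a chamber relative to which $\tilde w$ has minimal length. Apply this to a point close to a regular point $v$ of $U$. After conjugation, we may assume that $w$ has minimal length and that $v$ lies in the closed fundamental chamber. The pointwise stabilizer of $U$ is then a proper standard parabolic subgroup $W_J$, normalized by $\tilde w$. Write $w=uw_1$, where $u\in W_J$ and $w_1\delta$ preserves the positive roots $\Phi_J^+$.

The following identity is known in the braid group \cite{HN12,DM14}.

\begin{lem}\label{root}
We have $(T_{w_1}\delta)^d=T_{w_0}^2T_{w_J}^{-2}\delta^d$, where $w_J$ is the longest element of $W_J$. Moreover $\delta^d(J)=J$.
\end{lem}

\begin{proof}
For a regular point $v'$ of $U$, let $C(v')$ be the chamber that has $v'$ in its closure and on which $\Phi_J^+$ is positive. Then $w_1\delta\,C(v')=C(\tilde wv')$ and $C(-v)=w_Jw_0C(v)$. In particular $(w_1\delta)^d$ fixes $C(v)$, so it equals $\delta^d$, which therefore preserves $J$.

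If $d>2$, the points $\tilde w^jv$, $0\le j\le d$, go once around a circle. Each root hyperplane not containing $U$ meets this circle in two antipodal points. So gallery distances between the $C(v')$ add along each half circle between $v$ and $-v$. Therefore
\[
T_{w_1}T_{\delta(w_1)}\cdots T_{\delta^{d-1}(w_1)}=T_{w_Jw_0}T_{w_0w_J}=T_{w_0}^2T_{w_J}^{-2}.
\]
For $d=2$ we have $\tilde wv=-v$, and this is immediate.
\end{proof}

Define
\[
\xi_\chi=\frac1{|W_J|}\sum_{y\in W_J}\tilde\chi(y\tilde w),\qquad
\mathcal E=\sqrt{20}\sum_{f>0}2^{-f(h-d)/d}\Bigl(\sum_{f_\chi=f}|\xi_\chi|^2\Bigr)^{1/2}.
\]
These numbers depend only on the conjugacy class of the pair $(\tilde w,U)$.

\begin{prop}\label{step}
If $\xi_\chi\ne0$, then $2f_\chi/d\in\mathbb Z$. If $\mathcal E<1$, then $Y_w^\psi\ne\emptyset$.
\end{prop}

\begin{proof}
Let $P_J(\mathbf q)$ be the Poincar\'e polynomial of $W_J$. The idempotent $e_J=P_J(\mathbf q)^{-1}\sum_{y\in W_J}T_y$ commutes with $T_{w_1}\delta$. By Lemma \ref{root} and (F1), the eigenvalues of $T_{w_1}\delta$ on the image of $e_J$ in $\chi$ are roots of unity times $\mathbf q^{\ell(w_1)-f_\chi/d}$. Evaluating at $\mathbf q=1$ gives
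\[
\tilde\chi_{\mathbf q}(e_JT_{w_1}\delta)=\xi_\chi\,\mathbf q^{\ell(w_1)-f_\chi/d}.
\]
The left side lies in $\mathbb C(\mathbf q^{1/2})$, which proves the first claim. By Proposition \ref{trace},
\[
\sum_{y\in W_J}|Y_{yw_1}^\psi|=P_J(Q)\,Q^{\ell(w_1)}\Bigl(1+\sum_{\chi\ne1}\xi_\chi c_\chi Q^{-f_\chi/d}\Bigr).
\]
Since $Q\ge q^h$ and $q\ge2$, the last sum has absolute value at most $\mathcal E$. So if $\mathcal E<1$, there is a $\psi$-stable parabolic subgroup $P$ of type $J$ with $(P,\phi P)$ in relative position $w_1$.

As $w_1\delta$ normalizes $J$, the groups $P$ and $\phi P$ have a common Levi subgroup. Their reductive quotients are thus both identified with that of $P\cap\phi P$. Composing $\phi$ with this identification gives a Frobenius map $\phi_1$ of the reductive quotient $\bar P$. It commutes with $\psi$ and acts on $W_J$ by $\delta_1=w_1\delta$. For a Borel subgroup $B\subset P$ with image $\bar B$,
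\[
\inv(B,\phi B)=\inv(\bar B,\phi_1\bar B)\,w_1.
\]
The element $u\delta_1$ is the restriction of $\tilde w$ to the span of $\Phi_J$, so it is elliptic. Likewise $h(W_J,\delta_1)\le h$. By induction there is a $\psi$-stable $\bar B$ with $\inv(\bar B,\phi_1\bar B)=u$. Its preimage lies in $Y_w^\psi$.
\end{proof}

If $d<h$, Lemma \ref{noncox} below provides a subspace $U$ with $\mathcal E<1$. If $d=h$, we may take $w$ to be a twisted Coxeter element, and Lemma \ref{cox} applies. These two lemmas complete the proof of Theorem \ref{finite}.

\section{Some computations}

\subsection{Elliptic classes other than the Coxeter class}

\begin{lem}\label{noncox}
If $d<h$, then $U$ can be chosen so that $\mathcal E<1$.
\end{lem}

\begin{proof}
\emph{Case 1. Types $B_n$, $C_n$, $D_n$, ${}^2D_n$.}
Here $\tilde w$ is a signed permutation all of whose cycles are negative. If $p$ is the largest cycle length, then $d=2p$. We have $p\le n-1$ in types $B,C$, and $p\le n-2$ in types $D,{}^2D$. So $d<h_0$ and $h-d\ge2$. Let $U$ be the part of $E_d$ supported on one cycle of length $p$. Then $W_J$ is the subgroup moving only the other $n-p$ coordinates.

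Consider types $B,C$. By the Murnaghan--Nakayama rule \cite[Chapter 10]{GP}, $\xi_\chi=\pm1$ if the bipartition $(\alpha,\beta)$ of $\chi$ arises from $((n-p),\emptyset)$ by adding a rim hook of length $p$ to one component. Otherwise $\xi_\chi=0$. The hook is determined by its component and its smallest content $c$. The sum of all reflections acts in $\chi$ by $|\alpha|-|\beta|$ plus twice the sum of the contents of all boxes. Hence $f_\chi/d$ is $n-p-c$ or $n-p-c+1$, according to the component. So $f_\chi/d$ is an integer, and each value occurs for at most two $\chi$ with $\xi_\chi\ne0$.

In types $D,{}^2D$ the term $|\alpha|-|\beta|$ is absent, and the same bipartitions give $f_\chi/d=n-p-c$. The average over $W_J\tilde w$ of the character $(\alpha,\beta)$ of $W(B_n)$ is $\xi^B_{(\alpha,\beta)}\pm\xi^B_{(\beta,\alpha)}$, where $\xi^B$ denotes the numbers just computed. The characters $(\alpha,\beta)$ and $(\beta,\alpha)$ have the same restriction to $W$. The two constituents of $(\alpha,\alpha)$ agree on elements with a negative cycle if $\delta=1$, and they are not $\delta$-stable otherwise. Thus $\sum_{f_\chi=f}|\xi_\chi|^2$ is at most half the corresponding sum for $W(B_n)$, hence at most $4$.

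For $\chi\ne1$ we have $f_\chi\ge h_0>d$. In all these types, therefore,
\[
\mathcal E\le\sqrt{20}\sum_{k\ge2}2\cdot4^{-k}=\sqrt{20}/6<1.
\]

\emph{Case 2. Type ${}^2A_{n-1}$.}
Here $-\tilde w$ is a permutation with odd cycles, and $d=2p$ for the largest cycle length $p$. We have $p<n=h_0$ and $h-d\ge4$. Let $U$ be the part of $E_d$ coming from one cycle of length $p$, so that $W_J=S_{n-p}$. As before, the nonzero $\xi_\chi$ are $\pm1$ and correspond to rim hooks added to $(n-p)$. Now $f_\chi=p(n-p-c)$. So the nontrivial characters that contribute have distinct values $f_\chi=kp$ with $k\ge2$. Hence $\mathcal E\le\sqrt{20}\sum_{k\ge2}4^{-k}<1$.

\emph{Case 3. Exceptional types, including ${}^3D_4$.}
Take $U=E_d$ and put $\Xi=\sum_\chi|\xi_\chi|^2$. By Cauchy--Schwarz and the first claim of Proposition \ref{step},
\begin{equation}\label{CS}
\mathcal E^2\le20\,\Xi\sum_{j\in\mathbb Z,\ j\ge2h_0/d}2^{-j(h-d)}.
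\end{equation}
If $d\le h/2$, we use $\Xi\le|W|$ and get $\mathcal E^2\le20|W|4^{-h_0}/(1-2^{-h/2})$. This equals $3840/4032$ for ${}^3D_4$, and it is less than $0.1$ in the other types.

The eigenvalue orders with $h/2<d<h$ are as follows.
\[
\begin{array}{c|ccccc}
&F_4&E_6&{}^2E_6&E_7&E_8\\\hline
d&8&8,9&10,12&10,12,14&18,20,24
\end{array}
\]
In each case the degree of the $d$-th cyclotomic polynomial exceeds half the rank. So all elements of $W_J\tilde w$ have the same eigenspace for $\exp(2\pi i/d)$, namely a complex line. By the second orthogonality relation,
\[
\Xi=|W_J|^{-2}\,\#\{(y,g)\in W_J\times W:gy\tilde wg^{-1}\in W_J\tilde w\}.
\]
Every $g$ occurring here stabilizes the line. The stabilizer modulo $W_J$ acts faithfully on it, so it is cyclic of order at most $h_0$. Hence $\Xi\le h_0$. In \eqref{CS} we have $j\ge3$, except that $j\ge2$ for ${}^2E_6$. For $E_6$ the bound is at most $240\cdot2^{-9}\cdot\frac87<0.54$. In the other types it is less than $0.1$.
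\end{proof}

\subsection{Coxeter elements}

\begin{lem}\label{cox}
If $c$ is a twisted Coxeter element, then $Y_c^\psi\ne\emptyset$.
\end{lem}

\begin{proof}
In split type $A_{n-1}$, we may assume that $\psi$ is the standard Frobenius. Then $\phi$ is induced by a semilinear bijection $\Psi$ of $\FF_Q^n$. The polynomial $\det(v,\Psi v,\dots,\Psi^{n-1}v)$ is nonzero, being a Moore determinant in suitable coordinates over $\overline{\FF}_q$. Its degree is $1+q+\dots+q^{n-1}<Q$. So it does not vanish at some $v\in\FF_Q^n$, and the flag spanned by $v,\Psi v,\dots$ is a fixed point in Coxeter position.

In the other types we use the following results of Lusztig \cite[6.1, 6.1.2, 7.3]{Lu76}. The map $\phi^e$ has $h/e$ distinct eigenvalues on $H_c^*(Y_c)$, each occurring in one degree. For $0<k<h/e$, the map $\phi^{ek}$ has no fixed point on $Y_c$. Divide the eigenvalues by $q^{e\ell(c)}$, and call the resulting set $\Lambda$. It is the union of the strings below. Here $[\mu,\mu']$ is the geometric progression from $\mu$ to $\mu'$ with ratio $T=t^e$, the number $\omega$ is a primitive cube root of unity, and $\zeta$ runs over the primitive fifth roots of unity.
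\[
\begin{array}{l|l}
B_n,C_n&[1,t^n],\ -[t,t^{n-1}]\\
D_n&[1,t^n],\ -[t^2,t^{n-2}]\\
{}^2A_{2n}&[1,t^{2n}],\ -[t,t^{2n-1}]\\
{}^2A_{2n+1}&[1,t^{2n+2}],\ -[t^3,t^{2n-1}]\ (\text{absent if }n=1)\\
{}^2D_n&[1,t^{2n-2}]\\
{}^3D_4&[1,t^6],\ -t^3\\
{}^2E_6&[1,t^8],\ -[t^3,t^5],\ \omega^{\pm1}t^4\\
G_2&[1,t^2],\ -t,\ \omega^{\pm1}t\\
F_4&[1,t^4],\ -[t,t^3],\ \pm it^2,\ \omega^{\pm1}t^2\\
E_6&[1,t^6],\ -[t^2,t^4],\ \omega^{\pm1}t^3\\
E_7&[1,t^7],\ -[t^2,t^5],\ \omega^{\pm1}[t^3,t^4],\ \pm it^{7/2}\\
E_8&[1,t^8],\ -[t^2,t^6],\ \omega^{\pm1}[t^3,t^5],\ \pm i[t^{7/2},t^{9/2}],\ -\omega^{\pm1}t^4,\ \zeta t^4
\end{array}
\]
In a string $\mu_0,\dots,\mu_0T^m$, the term $\mu_0T^j$ occurs in degree $\ell(c)+m-j$. Let $m_\mu$ be the dimension of the eigenspace of $\mu$, and let $\epsilon_\mu=\pm1$ be the parity of its degree. We have $m_1=1$, and the last term of the first string belongs to the Steinberg representation.

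Put $\beta(\mu)=m_\mu|\mu|^{h/e}$ and $\Sigma=\sum_{\mu\in\Lambda}\beta(\mu)$. The maps $\phi$ and $\psi$ commute and have a common power. So on the eigenspace of $\mu$, the eigenvalues of $\psi$ have absolute value $Q^{\ell(c)}|\mu|^{(\log_qQ)/e}$. The trace formula gives
\[
|Y_c^\psi|\ge Q^{\ell(c)}(2-\Sigma).
\]
It suffices to prove $\Sigma<2$. The absence of fixed points says that
\begin{equation}\label{vanish}
\sum_\mu\epsilon_\mu m_\mu\mu^k=0\qquad(0<k<h/e).
\end{equation}
Solving this Vandermonde system gives
\begin{equation}\label{vdm}
\epsilon_\mu m_\mu\mu^{h/e}=\Pi\prod_{\nu\ne\mu}(1-\nu/\mu)^{-1},\qquad\Pi=\prod_{\nu\ne1}(1-\nu).
\end{equation}
For a string $\mu_0,\dots,\mu_0T^m$, let $g(X)=\prod(1-\nu X)$, with $\nu$ running over the other strings. In terms of Gaussian binomial coefficients, \eqref{vdm} yields
\begin{equation}\label{string}
\beta(\mu_0T^j)=\beta(\mu_0)\,T^{j(j+1)/2}\binom mj_T\left|\frac{g(\mu_0^{-1})}{g(\mu_0^{-1}T^{-j})}\right|.
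\end{equation}
We use the estimates $\prod_{i\ge1}(1+4^{-i})<1.36$, $\prod_{i\ge1}(1-4^{-i})^{-1}<1.46$ and $\prod_{i\ge1}(1-2^{-i})^{-1}<3.47$.

\emph{Case 1. Types $B_n$, $C_n$, $D_n$.}
Put $P_\pm(X)=\sum_jm_{\pm t^j}X^j$ and $P=P_++P_-$. Then $P$ has degree $n$, $P(0)=1$, and $\Sigma=P(t^h)$. In types $B,C$, \eqref{vanish} gives $P(-t^k)=0$ for $k=1,3,\dots,2n-1$. Hence $\Sigma=\prod_{i=1}^n(1+t^{2i-1})<1.76$.

In type $D$, \eqref{vanish} gives $(P_++(-1)^kP_-)(-t^k)=0$ for $0<k<2n-2$. The odd $k$ and the leading coefficient $q^{n(n-1)}$ show that
\[
P_+-P_-=(1+q^{n-1}X)\prod_{i=1}^{n-1}(1+q^{2i-1}X).
\]
The polynomial $P$ has the same coefficients in degrees $0$, $1$ and $n$, and the even $k$ supply $n-2$ of its roots. This determines $P$ and gives
\[
\Sigma=\Bigl(1+t^{n-1}+t^{2n-2}+\frac{t+t^{2n-2}}{1+t}\Bigr)\prod_{i=1}^{n-2}(1+t^{2i}).
\]
This increases with $t$. At $t=1/2$ it equals $8075/4096<2$ for $n=4$, and it is less than $1.41\cdot1.36<2$ for $n\ge5$.

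\emph{Case 2. Types ${}^2A$, ${}^2D$, ${}^3D_4$.}
There are at most two strings, of opposite signs, so the last factor in \eqref{string} is at most $1$. Also $T\le1/4$. By the Gaussian binomial theorem, a string contributes at most $\beta(\mu_0)\prod_{i\geq1}(1+T^i)<1.36\,\beta(\mu_0)$.

For ${}^2A_{2n}$, formula \eqref{vdm} telescopes to $\beta(-t)=t(1-t^{2n})/(1+t)\le1/3$. When the negative string starts at $-t^3$, it gives
\[
\beta(-t^3)=t^3\prod_{\nu\ne1,-t^3}\frac{|1-\nu|}{|1+\nu t^{-3}|}\le t^3\prod_{i\ge1}\frac{1+T^i}{1-T^i}<\frac14.
\]
Thus $\Sigma<1.36\cdot\frac43<2$.

\emph{Case 3. The remaining types.}
The table shows that $\epsilon_\mu\mu^{h/e}$ is real of sign $(-1)^j$ when $\mu=\mu_0T^j$. Call $\mu$ \emph{odd} if $j$ is odd. Sum \eqref{vdm} over $\mu$ and use the identity $\sum_\mu\prod_{\nu\ne\mu}(1-\nu/\mu)^{-1}=1$. We get
\[
\Sigma=\Pi+2\sum_{\mu\text{ odd}}\beta(\mu).
\]
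For $G_2$ this equals $1+\frac43t-\frac23t^3+\frac43t^5+t^6<2$. In the other types we bound three groups of terms.

First, $\Pi\le1$ and $\Pi+2\beta(T)<1.84$. This follows by expanding \eqref{vdm}.
\begin{itemize}
\item For $F_4$, $\Pi=(1-t^4)(1-t^6)^2(1-t^8)$ and $\beta(t)=\frac t2(1+t^3)^2(1+t^4)<0.34$.
\item For ${}^2E_6$, $\Pi\le(1-t^2)(1+t^3)(1+t^5)$, and $\beta(T)\le T/(1-T)\le\frac13$ by \eqref{string}.
\item For $E_6,E_7,E_8$, $\Pi\le(1-t)(1+t^3)(1+t^5)\le1.17(1-t)$. Moreover $\beta(t)=\sum_it^{d_i-1}\le t+t^4/(1-t)\le t+\frac18$.
\end{itemize}

Second, the polynomial $g$ for the first string has nonnegative coefficients. By \eqref{string}, the terms $T^3,T^5,\dots$ have total $\beta$ less than $3.47(2^{-6}+2^{-15}+\cdots)<0.055$.

Third, consider an odd $\mu$ in another string. Write \eqref{vdm} as $\beta(\mu)=\Pi t^a/D$, where
\[
t^a=\prod_{|\nu|>|\mu|}|\mu/\nu|,\qquad D=\prod_{|\nu|>|\mu|}|1-\mu/\nu|\prod_{|\nu|\le|\mu|,\ \nu\ne\mu}|1-\nu/\mu|.
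\]
Multiplying the factors with equal $|\nu|$ gives the following complete list.
\[
\begin{array}{l|l|l|l}
\text{type}&\mu&a&\text{lower bound for }D\\\hline
F_4&-t^2&4&4(1-t^4)^2>3.5\\
{}^2E_6&-t^5&13&(1+t)(1-t^2)>1\\
E_6,E_7,E_8&-t^3&7&2(1-t^2)(1-t^4)^2>1\\
E_7,E_8&-t^5&30,\ 37&2(1-t^2)(1-t^4)^2>1\\
E_7,E_8&\omega^{\pm1}t^4&16&3(1-t^3)^2(1-t+t^2)^2>1\\
E_8&\pm it^{9/2}&26&2(1-t^2)(1+t)^{-1/2}>1
\end{array}
\]
In each type these terms have total $\beta$ less than $0.02$. Altogether $\Sigma<1.84+2(0.055+0.02)<2$.
\end{proof}

\end{document}
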